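\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Vector bundles over arbitrary Stein manifolds]{The density property for vector bundles over arbitrary Stein manifolds}
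\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle of rank $r\ge1$ over a Stein manifold $X$ of dimension $n\ge1$. We show that the total space has the density property if and only if its automorphism group is doubly transitive. For $r\ge n/2+2$ no assumption on automorphisms is needed: $E$ has the density property if and only if $X$ is an Oka manifold. In particular, a Stein manifold of dimension at least four is Oka exactly when its tangent bundle has the density property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anders\'en and Lempert \cite{AL} showed that shears and overshears generate a dense subgroup of $\Aut(\C^n)$, $n\ge2$. Varolin isolated the infinitesimal reason for this.

\begin{definition}[\cite{V1}]
A complex manifold has the \emph{density property} if every holomorphic vector field on it is a locally uniform limit of Lie combinations of complete holomorphic vector fields.
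\end{definition}

A Stein manifold with the density property has a doubly transitive automorphism group \cite{V2}. It is also an \emph{Oka manifold}: holomorphic maps into it from neighbourhoods of compact convex sets in $\C^m$ can be approximated by entire maps. See \cite{F} for both theories.

Throughout, $X$ is a connected Stein manifold of dimension $n\ge1$, and $\pi\colon E\to X$ is a holomorphic vector bundle of rank $r\ge1$. We write $\Aut(E)$ for the automorphism group of the complex manifold $E$. An automorphism is \emph{incompatible} if it does not map every fibre $E_x$ into a fibre.

Ugolini and Winkelmann \cite{UW} proved that $E$ has the density property under two hypotheses: $X$ has the density property, and $E$ has an incompatible automorphism. Later Andrist, Freudenburg, Huang, Kutzschebauch and Schott \cite[Theorem 3]{AFHKS} showed that $X\times\C$ has the density property if $X$ is \emph{holomorphically flexible}, that is, if complete vector fields span every tangent space of $X$. Both results start from a large supply of complete vector fields on the base. Our main result assumes none.

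\begin{theorem}[Main theorem]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ has the density property.
\item[(b)] $\Aut(E)$ acts doubly transitively on $E$.
\item[(c)] Any two points of $E$ can be joined by a finite chain of sets $\phi(E_x)$, with $\phi\in\Aut(E)$ and $x\in X$, in which consecutive members intersect.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[(d)] $X$ is an Oka manifold.
\end{enumerate}
If $2r\ge n+4$, then all four conditions are equivalent.
\end{theorem}

The part concerning arbitrary rank is Theorem~\ref{anyrank}, and the last assertion is Theorem~\ref{largerank}. Thus, for $2r\ge n+4$, both hypotheses of \cite{UW} are replaced by one necessary condition on the base.

In every rank, the theorem of Ugolini and Winkelmann is contained in the following corollary, since on a Stein manifold with the density property the flows already generate a doubly transitive group.

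\begin{corollary}
Suppose that the automorphisms of $X$ homotopic to the identity act doubly transitively. Then $E$ has the density property if and only if it has an incompatible automorphism.
\end{corollary}

\begin{proof}
Necessity follows from (b). Conversely, being joined by a chain as in (c) is an $\Aut(E)$-invariant equivalence relation whose classes are unions of fibres. It therefore descends to $X$. An incompatible automorphism makes two distinct points of $X$ equivalent. Automorphisms of $X$ homotopic to the identity lift to $E$ by the Oka--Grauert principle, so all points are equivalent.
\end{proof}

\begin{example}
Let $X$ be a Stein Oka manifold. Then $X\times\C^k$ has the density property for every $k\ge n/2+2$. If $n\ge4$, so do $TX$ and $T^*X$. Conversely, the density property of any one of these manifolds forces $X$ to be Oka.
\end{example}

The next two applications hold in every rank. They remove the density hypothesis on the base from the result of \cite{UW} on flexible varieties, and the conditions on invertible functions and on the closed orbit from its result on quasi-homogeneous varieties. Recall that a smooth affine variety is \emph{flexible} if the vector fields of algebraic $(\C,+)$-actions span each tangent space \cite{AFKKZ}.

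\begin{corollary}\label{applications}
The following manifolds have the density property.
\begin{enumerate}
\item The total space of an algebraic vector bundle of positive rank over a smooth flexible affine variety of positive dimension.
\item A smooth irreducible affine variety of dimension at least two on which a connected reductive group acts with an open orbit, but not transitively.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not know whether (d) implies (a) in every rank. If $X$ is holomorphically flexible and $2r>n$, then (a) follows from \cite{AFHKS}, because $E=Q\times\C$ for a vector bundle $Q$, which is again holomorphically flexible. For $2r\le n$ we leave open whether an incompatible automorphism must exist, even when $X$ has the density property.
\end{remark}

The proof of (c)$\Rightarrow$(a) uses the module argument of Kaliman and Kutzschebauch \cite{KK} and the grading by the Euler vector field, as in \cite{UW}. Its new ingredient is the identity \eqref{identity}, which handles line bundles without any symmetry of the base.

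For (d)$\Rightarrow$(a) the automorphisms must be constructed. Write $E=Q\times\C$. The Oka property gives entire maps $X\times\C\to X$ that approximate local flows on $X$. We approximate their graphs by finite branched covers of $X\times\C$, and embed these covers in $E$ by the method of Eliashberg--Gromov \cite{EG} and Sch\"urmann \cite{S}. This is where the rank bound enters. Thin tubes around the embedded graphs give injective maps of arbitrarily large compact subsets of $E$. We normalise them by a radial isotopy, an idea taken from the Runge tubes of Forstneri\v c and Wold \cite{FW}. A back-and-forth limit, in the spirit of the push-out method \cite{DE}, then yields automorphisms.

\section{Preparations}

Maps, sections and vector fields are holomorphic unless stated otherwise. We identify $X$ with the zero section of $E$. Let $\fA$ be the closure of the Lie algebra generated by the complete vector fields on $E$. It is invariant under $\Aut(E)$.

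\subsection{The Euler vector field}

Let $\theta_\tau$ be fibrewise multiplication by $\tau$, and let $\Theta$ be the generator of this $\C^*$-action. A vector field $\xi$ has \emph{weight} $k$ if $[\Theta,\xi]=k\xi$. Every vector field is the locally uniformly convergent sum of its components of weights $k\ge-1$. These components are Fourier coefficients for the circle action, so $\fA$ contains the components of each of its elements.

A field is \emph{vertical} if it is tangent to the fibres. The fields of weight $-1$ are the \emph{translations} by sections of $E$; they are vertical and complete. A \emph{linear lift} $\tilde V$ of a field $V$ on $X$ is a field of weight $0$ projecting to $V$. Linear lifts exist because $E$ has a holomorphic connection. If $V$ is complete, so is $\tilde V$, since the equation in the fibre is linear.

\subsection{Runge theory}

A \emph{Runge domain} in a Stein manifold is a Stein open subset, possibly disconnected, on which global functions are dense. Holomorphically convex compact sets have neighbourhood bases of Runge domains. A Runge domain in a Runge domain is Runge in the ambient manifold. The preimage of a Runge domain under a holomorphic map defined on a Runge domain is again one.

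A \emph{Runge embedding} is a biholomorphism from a Runge domain in $E$ onto a Runge domain in $E$. Its restriction to a smaller Runge domain is again a Runge embedding.

We use the following consequence of Cartan's theorems; a proof is given in \cite{UW}.

\begin{fact}\label{module}
Let $M$ be a Stein manifold. An $\OO(M)$-module of sections of a vector bundle on $M$ whose values span every fibre is dense in the space of all sections.
\end{fact}

\subsection{Flows}

For a vector field $\xi$ on $E$, let $\exp\xi$ be its time-one map, defined on the open set where the real flow exists up to time one. Let $\cP$ be the set of finite compositions of such maps, each with its natural domain. The elements of $\cP$ are injective, and their inverses belong to $\cP$.

The next two facts are the two halves of the proof of the Anders\'en--Lempert theorem; see \cite{FR} and \cite[\S\S4.8--4.10]{F}. Neither requires completeness.

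\begin{fact}\label{trotter}
Let $S$ be a set of vector fields on $E$, closed under scalar multiplication, and let $\xi$ lie in the closed Lie algebra generated by $S$. On each compact subset of its domain, $\exp\xi$ is a uniform limit of finite compositions of maps $\exp\eta$ with $\eta\in S$.
\end{fact}

\begin{fact}\label{isotopy}
Let $F_\tau\colon\Omega\to E$, $0\le\tau\le1$, be a piecewise smooth isotopy of Runge embeddings, where $F_0$ is the inclusion. On each compact subset of $\Omega$, the map $F_1$ is a uniform limit of elements of $\cP$. If $\pi\circ F_\tau=\pi$ for all $\tau$, only vertical fields are needed.
\end{fact}

\section{Vertical vector fields}

The following is due to Ugolini and Winkelmann \cite{UW}. We include a short proof.

\begin{proposition}\label{vertical}
If $r\ge2$, the complete vertical fields span a dense subspace of the space of vertical fields.
\end{proposition}

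\begin{proof}
It suffices to treat a fixed weight $k\ge0$. Vertical fields of weight $k$ are sections of $S^{k+1}E^*\otimes E$, and the span of the complete ones is an $\OO(X)$-module. By Fact~\ref{module}, we only have to check that this module spans the fibre at each $x\in X$.

By Anders\'en's lemma (see \cite{AL} or \cite[\S4.10]{F}), the homogeneous polynomial fields of degree $k+1$ on $E_x$ are spanned by fields $\lambda^k\mu\,v$, where $0\ne v\in E_x$, $\lambda,\mu\in E_x^*$ and $\lambda(v)=0$. Extend $v,\lambda,\mu$ to global sections, and choose a section $\mu'$ of $E^*$ with $\mu'(v)=1$ at $x$. Replacing $\lambda$ by $\mu'(v)\lambda-\lambda(v)\mu'$ does not change its value at $x$ and gives $\lambda(v)\equiv0$. Then $\lambda$ is constant along the orbits of $\lambda^k\mu\,v$, so the flow equation is linear and this field is complete.
\end{proof}

\section{The line bundle case}

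\begin{proposition}\label{line}
Let $r=1$. If $\Aut(E)$ is transitive and contains an incompatible automorphism, then $\fA$ contains every vertical field.
\end{proposition}

\begin{proof}
We use local coordinates $(x,y)$ with $y$ linear on the fibres.

\emph{Step 1. For each $x_0\in X$ there is $\xi\in\fA$ of weight one which near $E_{x_0}$ has the form}
\begin{equation}\label{xi}
\xi=y\,w+a(x)\,y\,\Theta,
\end{equation}
\emph{where $w$ is a local vector field on $X$ with $w(x_0)\ne0$.}

Some automorphism $\phi$ does not map $E_{x_0}$ into a fibre. Otherwise every automorphism would map $E_{x_0}$ onto a fibre. By transitivity every fibre would be such an image, and no automorphism would be incompatible.

Choose $g\in\OO(X)$ such that $u=g\circ\pi\circ\phi$ is non-constant on $E_{x_0}$. Choose a point where the curve $\phi(E_{x_0})$ is not tangent to the fibre, and a translation $\sigma$ not vanishing there. The fields $\eta=\phi^*\sigma$ and $u\eta=\phi^*(g\sigma)$ are complete, and $\pi_*\eta\colon E_{x_0}\to T_{x_0}X$ is not identically zero. Hence one of $\pi_*\eta$ and $u\,\pi_*\eta$ is non-constant on $E_{x_0}$.

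Taking a homogeneous component, we get an element of $\fA$ of some weight $k\ge1$ which is not tangent to $E_{x_0}$. Now bracket it $k-1$ times with a translation that is non-zero over $x_0$. This gives \eqref{xi}.

\emph{Step 2.} Let $L_k$ be the space of sections of $(E^*)^{\otimes k}$, viewed as meromorphic functions $b(x)y^k$ on $E$. The vertical fields of weight $k\ge-1$ are the fields $p\Theta$ with $p\in L_k$. Put
\[
U_k=\{p\in L_k: p\Theta\in\fA\}.
\]
We show by induction that $U_k=L_k$. For $k=-1$ and $k=0$ the fields in question are complete. For $k\ge1$, the formula $[g\Theta,p\Theta]=kgp\,\Theta$ shows that $U_k$ is a closed $\OO(X)$-submodule of $L_k$. By Fact~\ref{module} it remains to show that $U_k$ has no common zero.

Fix $x_0$, take $\xi$ from Step 1, and let $p\in L_{k-2}$. Then $\xi p\in L_{k-1}$. From $[\Theta,\xi]=\xi$ we obtain
\[
[p\Theta,\xi]=p\,\xi-(\xi p)\Theta,\qquad
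[[p\Theta,\xi],\xi]=-2(\xi p)\,\xi+(\xi^2p)\Theta .
\]
Applying the first formula to $\xi p$ in place of $p$ gives
\begin{equation}\label{identity}
[[p\Theta,\xi],\xi]+2\,[(\xi p)\Theta,\xi]=-(\xi^2p)\,\Theta .
\end{equation}
By induction the left side lies in $\fA$, so $\xi^2p\in U_k$.

Take $p=z^2p_0$, where $z\in\OO(X)$ satisfies $z(x_0)=0$ and $(wz)(x_0)=1$, and where $p_0\in L_{k-2}$ does not vanish at $x_0$. On $E_{x_0}$ we then have $\xi^2p=2y^2p_0\not\equiv0$.
\end{proof}

\section{Main result for arbitrary rank}

For $e\in E$, let $\cD_e\subset T_eE$ be the span of the spaces $\ker d(\pi\circ\phi)_e$, $\phi\in\Aut(E)$. The family $\cD$ is invariant under $\Aut(E)$. It is spanned by the complete fields $\phi^*\sigma$, where $\sigma$ is a translation.

\begin{proposition}\label{criterion}
If $\cD=TE$, then $E$ has the density property.
\end{proposition}

\begin{proof}
Complete fields span every tangent space, so $\Aut(E)$ is transitive. Since $n\ge1$, there is an incompatible automorphism. By Propositions~\ref{vertical} and~\ref{line}, all vertical fields lie in $\fA$. The finite sums $\sum\phi_j^*\eta_j$, with $\phi_j\in\Aut(E)$ and $\eta_j$ vertical, form an $\OO(E)$-module contained in $\fA$. Its values span $\cD=TE$, so Fact~\ref{module} applies.
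\end{proof}

\begin{theorem}\label{anyrank}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent, and they imply \textup{(d)}.
\end{theorem}

\begin{proof}
If (a) holds, then $\Aut(E)$ is doubly transitive and $E$ is Oka. So is its holomorphic retract $X$. If (b) holds, any two points lie on a single set $\phi(E_x)$, which gives (c).

Assume (c). Translations act transitively on fibres, so each set $\phi(E_x)$ lies in one orbit of $\Aut(E)$. Hence $\Aut(E)$ is transitive, and $\cD$ is a holomorphic subbundle of $TE$. It is spanned by complete fields whose flows preserve it, so it is involutive. Each $\phi(E_x)$ is connected and tangent to $\cD$, and therefore lies in one leaf. By (c), $E$ is a single leaf. Leaves of positive codimension have measure zero, so $\cD=TE$. Now apply Proposition~\ref{criterion}.
\end{proof}

\section{Finite maps}

This section adapts the embedding technique of \cite{EG,S} to a non-trivial bundle. We rely on two known results.

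\begin{fact}[{\cite[Corollary 1.8]{FP}}]\label{avoid}
Let $H$ be a vector bundle over a Stein manifold. Let $\overline\Sigma$ be a closed analytic subset of its projective completion $\overline H=\PP(H\oplus\C)$, of codimension at least two in every fibre. If $H\setminus\overline\Sigma$ has a continuous section, it has a holomorphic one.
\end{fact}

\begin{fact}[{\cite[Theorem 10.3.8]{KS}}]\label{artin}
Let $\mathcal F$ be a sheaf of abelian groups on a Stein manifold $B$ which is locally constant on the strata of a complex analytic stratification. Then $H^k(B,\mathcal F)=0$ for $k>\dim\operatorname{supp}\mathcal F$.
\end{fact}

\begin{proposition}\label{finite}
Let $B$ be a Stein manifold of dimension $m$, and let $Q\to B$ be a vector bundle of rank $q\ge2$ with $2q>m$. Let $Y\subset B\times\C^N$ be the complex subspace defined by a map $P\colon B\times\C^N\to\C^N$, $(b,w)\mapsto P(b,w)$. Assume that $Y\to B$ is proper and that
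\begin{equation}\label{corank}
\dim\{z\in Y:\dim\ker\partial_wP(z)\ge i\}\le m-i^2\qquad(i\ge2),
\end{equation}
where a negative bound means that the set is empty. Then there is a section $\alpha$ of $H=\Hom(\C^N,Q)$ such that $\kappa(b,w)=\alpha_b(w)$ is a closed embedding of $Y$ into the total space of $Q$.
\end{proposition}

\begin{proof}
\emph{Step 1. The set to be avoided.} The fibres $Y_b$ are finite. Let $T\subset B\times\PP^{N-1}$ consist of the pairs $(b,\ell)$ such that $\ell$ contains the difference of two distinct points of $Y_b$, or $\ell\subset\ker\partial_wP(b,w)$ for some $w\in Y_b$. This is the image under a proper projection of the analytic set
\[
\Bigl\{(b,w,u,\ell):\ u\in\ell,\ \ P(b,w)=0,\ \ \ell\subset\ker\int_0^1\partial_wP(b,w+su)\,ds\Bigr\}.
\]
So $T$ is analytic. Add to it one constant section, so that no fibre $T_b$ is empty. Put $d(b)=\dim T_b$. By \eqref{corank}, for each $d\ge1$ the set $\{b:d(b)\ge d\}$ is analytic of dimension at most $m-(d+1)^2$.

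Let $\overline\Sigma\subset\overline H$ be the set of points $[\alpha:c]$ over $b$ such that $\alpha$ vanishes on some $\ell\in T_b$. It is analytic, again as a proper image. Its fibre over $b$ has codimension at least $q-d(b)$. This number is at least two. Indeed, this is clear for $d(b)=0$, while for $d=d(b)\ge1$ we have $2q>m\ge(d+1)^2\ge2d+2$.

If $\alpha$ is a holomorphic section of $Z=H\setminus\overline\Sigma$, then $\kappa|_Y$ is proper, injective, and injective on Zariski tangent spaces. Hence it is a closed embedding. By Fact~\ref{avoid}, it suffices to find a continuous section of $Z$.

\emph{Step 2. A continuous section.} Stratify the proper map $\overline H\to B$ compatibly with $\overline\Sigma$ and the hyperplane at infinity. Thom's first isotopy lemma \cite[Part I, \S\S1.5, 1.7]{GM} gives a complex analytic stratification of $B$ such that $Z$ is a topological fibre bundle over each stratum. We may assume that the strata are connected and that $d(b)$ is constant on each.

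Let $S$ be a stratum with $d(b)=d$. Then $\dim S<2(q-d)$. For $d=0$ this is the hypothesis $2q>m$, and for $d\ge1$ it follows from $\dim S\le m-(d+1)^2$. The fibre of $Z$ over $S$ is the complement of an algebraic subset of codimension at least $q-d$ in a vector space. It is therefore $(2(q-d)-2)$-connected. In particular it is simply connected, and its homotopy groups vanish in degrees $k<\dim S$.

Let $B_j$ be the union of the strata of dimension at most $j$, and suppose that a section has been constructed over $B_{j-1}$. Since $Z$ is open in $H$, it extends to a closed regular neighbourhood $A$ of $B_{j-1}$ in $B_j$. The obstructions to extending it to $B_j$ lie in the groups
\[
H^{k+1}(B_j\setminus\operatorname{int}A,\partial A;\cL_k)\cong H^{k+1}(B,i_!\cL_k).
\]
Here $\cL_k$ is the local system of $k$-th homotopy groups of the fibres on $B_j\setminus B_{j-1}$, and $i_!$ is extension by zero. For $k<j$ we have $\cL_k=0$. For $k\ge j$ the group vanishes by Fact~\ref{artin}. Induction on $j$ completes the proof.
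\end{proof}

\section{Embeddings with prescribed projection}

In this section and the next, $2r\ge n+4$. Since $X$ has the homotopy type of a complex of real dimension at most $n<2r$, the bundle $E$ has a nowhere vanishing continuous section. By the Oka--Grauert principle and Cartan's Theorem B, we have $E=Q\oplus\C$ holomorphically.

Write points of $E$ as $(x,t,y)$ with $t\in\C$ and $y\in Q_x$. We also regard $E$ as the pull-back of $Q$ to $B=X\times\C=\{y=0\}$. With $m=n+1$ and $q=r-1$ we have $2q>m$ and $q\ge2$.

Fix a strictly plurisubharmonic exhaustion $\rho$ of $X$, and the norm on $Q$ induced by an embedding into a trivial bundle. For $c>0$ put
\[
\Omega_c=\{\rho(x)<c,\ |t|<c,\ |y|<c\},\qquad M_c=\Omega_c\cap B,
\]
and let $K_c=\{\rho\le c,\ |t|\le c\}\subset B$. The sets $\Omega_c$ are Runge domains exhausting $E$, and the compact sets $K_c$ are holomorphically convex.

\begin{definition}
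A Runge embedding $F\colon\Omega_c\to E$ is \emph{centred} if it fixes $\Omega_c\cap X$ pointwise, and the induced automorphism $NF$ of the normal bundle $E|_{\Omega_c\cap X}$ is joined to the identity by a smooth path of holomorphic bundle automorphisms.
\end{definition}

\begin{lemma}\label{centred}
A centred embedding $F$ is, on compact sets, a uniform limit of elements of $\cP$. If $\pi\circ F=\pi$, these can be chosen in $\cP\cap\Aut(E)$.
\end{lemma}

\begin{proof}
The maps $\theta_\tau^{-1}\circ F\circ\theta_\tau$, $0<\tau\le1$, are Runge embeddings of $\Omega_c$. The family extends smoothly to $\tau=0$, with value $NF$. Continue it along the path from $NF$ to the identity. The maps in this path are automorphisms of the Runge domain $E|_{\Omega_c\cap X}$, so they restrict to Runge embeddings of $\Omega_c$. Now apply Fact~\ref{isotopy}.

If $\pi\circ F=\pi$, the whole isotopy preserves $\pi$. Proposition~\ref{vertical} and Fact~\ref{trotter} then allow us to use complete fields only.
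\end{proof}

The following is the central construction. It does not use the Oka property of $X$.

\begin{proposition}\label{key}
Let $f\colon B\to X$ be holomorphic with $f(x,0)=x$, and let $R>0$. Then the map $(x,t,y)\mapsto f(x,t)$ is a uniform limit on $\Omega_R$ of maps $\pi\circ F$, where $F\colon\Omega_R\to E$ is a centred Runge embedding.
\end{proposition}

\begin{proof}
\emph{Step 1. Equations for the graph.} Choose a closed embedding $\iota\colon X\to\C^N$. Put $h(x,t)=(f(x,t),t)$ and
\[
\gamma\colon B\to B\times\C^N,\qquad \gamma(x,t)=\bigl(h(x,t),\ \iota(x)-\iota(f(x,t))\bigr).
\]
This is a closed embedding, since $(\iota(x),t)$ can be recovered holomorphically from $\gamma(x,t)$. It maps $X\times\{0\}$ onto $X_0=\{t=0,\ w=0\}$.

The differential of $h$ is invertible along $t=0$, so the normal bundle of $\Gamma=\gamma(B)$ is trivial along $X_0$. As $\Gamma$ deformation retracts to $X_0$, this bundle is holomorphically trivial on $\Gamma$ by the Oka--Grauert principle. Cartan's Theorem B gives a map $P_0\colon B\times\C^N\to\C^N$ which vanishes on $\Gamma$ and has rank $N$ there.

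The tubular neighbourhood theorem of Docquier and Grauert gives a holomorphic map $\varrho$ from a neighbourhood of $\Gamma$ to $B$ with $\varrho\circ\gamma=\id$. The map $(\varrho,P_0)$ is then biholomorphic on a Runge neighbourhood $\cU$ of $\gamma(K_{R+3})$. Fix $\eta>0$ such that the image of $\cU$ contains $K_{R+3}\times\{|w|\le2\eta\}$.

\emph{Step 2. A finite cover.} Let $k\ge3$, and let $P_k$ be the Taylor polynomial of $P_0$ in $w$ of degree $k-1$. Put
\[
P=P_k+\delta\,(w_1^k,\dots,w_N^k)+S,
\]
where $\delta\ne0$ and the components of $S$ are constant linear combinations of $t$, the $w_i$ and the $w_iw_j$. The map $P$ vanishes on $X_0$. The terms of degree $k$ ensure that $Y=\{P=0\}$ is proper over $B$. For large $k$ and small $\delta$ and $S$, the map $P$ is as close to $P_0$ as we wish on any given compact set.

Condition \eqref{corank} holds for almost every $S$. Indeed, matrices of corank $i$ form a submanifold of codimension $i^2$. For $z\notin X_0$, the linear map $S\mapsto(S(z),\partial_wS(z))$ is surjective. By parametric transversality, the points outside $X_0$ where $P=0$ and $\partial_wP$ has corank $i$ form a submanifold of dimension $m-i^2$, or the empty set. For $z\in X_0$, the map $S\mapsto\partial_wS(z)$ is surjective, and the corresponding locus in $X_0$ has dimension at most $n-i^2$.

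Take $P$ sufficiently close to $P_0$. For $b\in M_{R+3}$, the map $P\circ(\varrho,P_0)^{-1}(b,\cdot)$ is close to the identity on $\{|w|\le2\eta\}$. So it has exactly one zero in $\{|w|\le\eta\}$, and this zero is non-degenerate. We obtain a holomorphic map $j\colon M_{R+3}\to Y$ with
\[
\varrho\circ j=\id,\qquad j(x,0)=\gamma(x,0),
\]
which is arbitrarily $C^1$-close to $\gamma$ on $M_{R+2}$. The compact set
\[
j(K_{R+1})=\{z\in\cU:\ \varrho(z)\in K_{R+1},\ |P_0(z)|\le\eta,\ P(z)=0\}
\]
is holomorphically convex in $\cU$, and hence in $B\times\C^N$.

Let $\kappa\colon Y\to E$ be the closed embedding from Proposition~\ref{finite}. Put $M=M_{R+2}$ and $G=\kappa\circ j\colon M\to E$. Then $G$ is an injective immersion which fixes $M\cap X$ pointwise, and its projection to $B$ is $C^1$-close to $h$. Holomorphic functions on $\kappa(Y)$ extend to $E$, so $G(K_{R+1})$ is holomorphically convex in $E$.

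\emph{Step 3. A thin tube.} Along $t=0$ the projection of $G$ to $B$ has invertible differential. There the normal bundle of $G$ is identified with $Q$ by means of the $y$-directions. Since $M$ is the product of $M\cap X$ and a disc, the Oka--Grauert principle extends this identification over $M$. By Cartan's Theorem B, it lifts to a homomorphism $Q|_M\to G^*TE$ which is the inclusion of the $y$-directions along $t=0$.

The tubular neighbourhood theorem extends $G$ to a holomorphic map $\widehat G$ on a neighbourhood of $M$ in $E$, having this homomorphism as its $y$-derivative along $M$. It is biholomorphic near $K_{R+1}$. Choose a Runge neighbourhood $\mathcal V$ of $G(K_{R+1})$ on which the inverse $\widehat G^{-1}$ is defined.

Let $\delta_\varepsilon(x,t,y)=(x,t,\varepsilon y)$. For small $\varepsilon>0$ we have $\delta_\varepsilon(\Omega_R)\subset\widehat G^{-1}(\mathcal V)$. Put $F=\widehat G\circ\delta_\varepsilon$. Then
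\[
F(\Omega_R)=\{e\in\mathcal V:\widehat G^{-1}(e)\in\delta_\varepsilon(\Omega_R)\}
\]
is a Runge domain. The map $F$ fixes $\Omega_R\cap X$ pointwise, and
\[
NF(t,y)=(at,\ \varepsilon y+t\sigma),
\]
where $a$ is a function close to $1$ and $\sigma$ is a section of $Q$. The straight segment from $NF$ to the identity consists of automorphisms. So $F$ is centred.

Finally, as $\varepsilon\to0$, the map $\pi\circ F(x,t,y)$ tends uniformly to $\pi\circ G(x,t)$, which is as close to $f(x,t)$ as we wish.
\end{proof}

\section{Main result for large rank}

We keep the notation of the last section and assume now that $X$ is Oka. Distances on $E$ refer to a fixed complete Riemannian metric.

\begin{definition}
A holomorphic map $F\colon U\to E$, with $U\subset E$ open, is \emph{extendable} if for all compact sets $C\subset U$ and $W\subset E$ it is a uniform limit on $C$ of elements of $\cP$ whose domains contain $C\cup W$.
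\end{definition}

Flows of complete fields are extendable, and so are limits of extendable maps on compact sets. Compositions $F_2\circ F_1$ of extendable maps are also extendable. To see this, first choose an approximation $P_1$ of $F_1$ defined on $C\cup W$, and then an approximation of $F_2$ defined on $P_1(C\cup W)$.

For a vector field $V$ on $X$, let $\tilde V$ be a linear lift to $Q$. We regard it as a field on $E=Q\times\C$, so that $\tilde Vt=0$ and $[\partial_t,\tilde V]=0$.

\begin{lemma}\label{extend}
For every vector field $V$ on $X$, the map $\exp(t\tilde V)$ is extendable.
\end{lemma}

\begin{proof}
Put $A=\exp(st\tilde V)$. It suffices to show that, for each $c>0$, the restriction of $A$ to $\Omega_c$ is extendable for all small $s>0$. Indeed, on a compact subset of its domain, $\exp(t\tilde V)$ is the $k$-fold iterate of such a restriction, with $s=1/k$ and $c$ large.

Choose $s$ so small that $A$ is defined on $\Omega_{c+4}$, and that every holomorphic map $A_1\colon\Omega_{c+3}\to E$ sufficiently close to $A$ is injective on $\Omega_{c+2}$ and satisfies
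\begin{equation}\label{inclusions}
A_1(\overline{\Omega_c})\subset\Omega_{c+1}\subset A_1(\Omega_{c+2}).
\end{equation}
The map $A$ fixes the zero section pointwise, and $NA=\id$. Moreover $\pi\circ A(x,t,y)=\varphi_{st}(x)$, where $\varphi$ is the local flow of $V$.

Let $\chi\colon B\to[0,1]$ be continuous, supported in $M_{c+4}$, and equal to $1$ near $K_{c+3}$. The map $(x,t)\mapsto\varphi_{s\chi(x,t)t}(x)$ is continuous on $B$ and holomorphic near $K_{c+3}$, and it equals $x$ for $t=0$. Since $X$ is Oka, the Oka principle with approximation and interpolation \cite[Theorem 5.4.4]{F} applies. It gives holomorphic maps $f\colon B\to X$ with $f(x,0)=x$ which approximate $\varphi_{st}(x)$ uniformly on $K_{c+3}$.

Let $W\subset E$ be compact, and choose $R>c+4$ with $W\subset\Omega_R$. Proposition~\ref{key} provides a centred embedding $F\colon\Omega_R\to E$ such that $\pi\circ F$ is arbitrarily close to $\pi\circ A$ on $\Omega_{c+3}$. It remains to correct the fibre component of $F$.

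By Cartan's Theorem B on $X\times X$, there is a holomorphic family of linear maps $\Pi(x',x)\colon E_x\to E_{x'}$ with $\Pi(x,x)=\id$. We fix it independently of $F$. On $\Omega_{c+3}$ put
\[
A_1(e)=\Pi\bigl(\pi F(e),\pi A(e)\bigr)\,A(e).
\]
Then $A_1$ is arbitrarily close to $A$, and $\pi\circ A_1=\pi\circ F$. Also $A_1$ fixes the zero section pointwise, and $NA_1=\id$.

Let $A_1^{-1}$ be the inverse of $A_1|_{\Omega_{c+2}}$. By \eqref{inclusions} it is defined on $\Omega_{c+1}$, and $A_1^{-1}(\Omega_{c+1})$ is a Runge domain. Hence
\[
\Phi=F\circ A_1^{-1}\colon\Omega_{c+1}\to E
\]
is a centred embedding with $\pi\circ\Phi=\pi$. By Lemma~\ref{centred}, $\Phi$ is a locally uniform limit of maps $\Psi_k\in\cP\cap\Aut(E)$. Their inverses converge to $\Phi^{-1}$ on the compact set $F(\overline{\Omega_c})\subset\Phi(\Omega_{c+1})$. Thus
\[
\Psi_k^{-1}\circ F\longrightarrow A_1\quad\text{uniformly on }\overline{\Omega_c}.
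\]
Fix a large $k$. Using Lemma~\ref{centred} again, approximate $F$ on $W\cup\overline{\Omega_c}$ by some $P\in\cP$. Then $\Psi_k^{-1}\circ P$ belongs to $\cP$, is defined on $W\cup\overline{\Omega_c}$, and approximates $A$ on $\overline{\Omega_c}$.
\end{proof}

\begin{lemma}\label{limit}
Every element of $\cP$ is a locally uniform limit of automorphisms of $E$.
\end{lemma}

\begin{proof}
We first show that every element of $\cP$ is extendable. Consider the closed Lie algebra generated by the complete fields and the fields $t\tilde V$. It contains all vertical fields, by Proposition~\ref{vertical}. For $u\in\OO(E)$ we have
\[
[u\,\partial_t,\ t\tilde V]=u\,\tilde V-t\,(\tilde Vu)\,\partial_t ,
\]
so it contains $u\tilde V$ as well. By Fact~\ref{module}, it contains every vector field on $E$. Fact~\ref{trotter} and Lemma~\ref{extend} now give the assertion.

Let $P_0\in\cP$, let $C_0$ be a compact subset of its domain, and let $\varepsilon>0$. Put $D_0=P_0(C_0)$. We construct $P_k\in\cP$ and increasing sequences of compact sets $C_k,D_k$ such that:
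\begin{itemize}
\item $P_k$ is defined on $C_k$, and $P_k^{-1}$ is defined on $D_k$;
\item $\Omega_k\subset C_k\cap D_k$ for $k\ge1$;
\item $P_{k+1}$ is $2^{-k-1}\varepsilon$-close to $P_k$ on $C_k$, and $P_{k+1}^{-1}$ is $2^{-k-1}\varepsilon$-close to $P_k^{-1}$ on $D_k$.
\end{itemize}
Recall that close approximation of a biholomorphism on a neighbourhood of a compact set gives close approximation of its inverse on the image of that set.

Given $P_k$, put $C_{k+1}=C_k\cup\overline{\Omega_{k+1}}$ and $D_{k+1}=D_k\cup\overline{\Omega_{k+1}}$. Approximate $P_k$ on a neighbourhood of $C_k\cup P_k^{-1}(D_k)$ by some $P'\in\cP$ defined on $C_{k+1}$. Then approximate $P'^{-1}$ on a neighbourhood of $D_k\cup P'(C_{k+1})$ by an element of $\cP$ defined on $D_{k+1}$, and let $P_{k+1}$ be its inverse. Sufficiently close approximations have the required properties.

The sequences $P_k$ and $P_k^{-1}$ converge locally uniformly on $E$, and their limits are inverse to each other. The limit of $P_k$ is therefore an automorphism, and it is $\varepsilon$-close to $P_0$ on $C_0$.
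\end{proof}

\begin{theorem}\label{largerank}
If $X$ is Oka and $2r\ge n+4$, then $E$ has the density property.
\end{theorem}

\begin{proof}
Let $e\in E$ and $\Lambda\in\mathrm{GL}(T_eE)$. Since $E$ is Stein, there is a vector field $\xi$ vanishing at $e$ such that $d(\exp\xi)_e=\Lambda$. Lemma~\ref{limit} gives automorphisms $\phi_k$ converging to $\exp\xi$ near $e$. The subspaces $\ker d(\pi\circ\phi_k)_e\subset\cD_e$ converge to $\Lambda^{-1}(\ker d\pi_e)$. As $\Lambda$ is arbitrary, $\cD_e=T_eE$. Proposition~\ref{criterion} concludes the proof.
\end{proof}

Theorems~\ref{anyrank} and~\ref{largerank} together prove Theorem~\ref{main}.

\section{Flexibility}

We return to arbitrary rank and prove Corollary~\ref{applications}.

\begin{lemma}\label{integrals}
Let $X$ be holomorphically flexible, and let $V_1,\dots,V_n$ be complete fields on $X$ which are linearly independent at some point. Suppose that each $V_j$ has a linear lift $\tilde V_j$ annihilating a non-zero section $\lambda_j$ of $E^*$, viewed as a function on $E$. Then $E$ has the density property.
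\end{lemma}

\begin{proof}
Translations and linear lifts of complete fields span $TE$, so $\Aut(E)$ is transitive. Choose $x\in X$ where the $V_j$ are independent and no $\lambda_j$ vanishes. The field $\lambda_j\tilde V_j$ is complete. Its time-one map fixes the point $x$ of the zero section, and its differential there sends $v\in E_x$ to $v+\lambda_j(v)V_j(x)$. Hence $\cD=TE$ at this point, and so everywhere. Apply Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{applications}]
(1) Let $V\ne0$ generate an algebraic $(\C,+)$-action on $X$. There is a non-zero invariant regular function $g$ such that $X_g=\{g\ne0\}$ is equivariantly a product with the affine line. Vector bundles on the affine line over a field are trivial. After replacing $g$ by an invariant multiple, we may thus assume that $E$ is algebraically trivial over $X_g$.

Choose a frame of $E^*$ over $X_g$. After multiplication by a power of $g$, it consists of global sections. Let $\tilde V$ be the lift of $V$ over $X_g$ which annihilates this frame. For large $k$, the field $g^k\tilde V$ is regular on $E$. It is a linear lift of the complete field $g^kV$, and it annihilates a non-zero section of $E^*$. Doing this for $n$ generically independent fields $V$, we can apply Lemma~\ref{integrals}.

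(2) By Luna's slice theorem \cite{L}, the variety is a $G$-equivariant vector bundle $E$ over the closed orbit $X=G/H$. Its rank is positive because the action is not transitive. If $X$ is a point, then $E=\C^r$ with $r\ge2$, and \cite{AL} applies.

Otherwise, note that the generators of one-parameter subgroups $\C^*\to G$ span the Lie algebra of $G$. Each such subgroup has a non-zero eigenvector $\lambda$ among the sections of $E^*$. Subtracting a multiple of $\Theta$ from its generator on $E$ gives a linear lift which annihilates $\lambda$. So Lemma~\ref{integrals} applies again.
\end{proof}

\end{document}
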